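# A Constant-Factor Approximation and a Linear Kernel for Transitivity Editing

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Transitivity Editing the input is a directed graph on $n$ nodes, and the task is to make it transitive by inserting and deleting as few arcs as possible. It is the directed counterpart of Correlation Clustering, with preorders in place of partitions. The problem is NP-hard, and to our knowledge no constant-factor approximation was known. The smallest kernel we know of has $O(k^2)$ nodes, where $k$ is the number of edits.

We give a deterministic approximation algorithm with factor $32/11<2.91$. It also handles hard constraints, which require some arcs and forbid others. If only deletions are allowed, the factor is $2$. We further give a combinatorial $(5+\varepsilon)$-approximation in time $\widetilde O(n^3)$ and a kernel with $4k$ nodes. The problem is APX-hard, so there is no approximation scheme unless $\mathrm P=\mathrm{NP}$.

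Our approach comes from the algorithm of Fischer, Kipouridis, Klausen and Thorup for Constrained Correlation Clustering: first transform the graph so that every PIVOT algorithm respects the constraints, then let a charging scheme select the pivots. It carries over because a suitable directed pivot step never creates a new violation of transitivity.

## 1 Introduction

Many relations that are estimated from data ought to be transitive. If one statement entails a second, and the second entails a third, then the first entails the third. Noisy pairwise estimates rarely have this property, so one looks for the nearest relation that does. This task arises in finding hierarchies among molecular characteristics of a disease [17, 6] and, with weights, in learning entailment graphs [5].

In *Transitivity Editing* we are given a directed graph $G=(V,E)$. The output is a transitive relation $R$ on $V$, and its cost is $|E\triangle R|$, the number of arcs inserted or deleted. Such a relation groups the nodes into clusters and puts a partial order on the clusters. If input and output are both required to be symmetric, the problem is Correlation Clustering [4].

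### 1.1 Previous Results

Work on Transitivity Editing has concentrated on exact algorithms. Böcker, Briesemeister and Klau [6] gave a fixed-parameter algorithm and an integer programming approach. Weller, Komusiewicz, Niedermeier and Uhlmann [21] proved NP-hardness, gave an $O(2.57^k+n^3)$-time algorithm, and found a kernel with $O(k^2)$ nodes. They left open whether $O(k)$ nodes suffice. Their results extend to *Transitivity Deletion*, where arcs may only be deleted.

Irmai, Moeller and Andres [16] give a $4$-approximation for a maximization version. That guarantee does not bound the number of edits relative to the optimum. We are not aware of a constant-factor approximation for either Transitivity Editing or Transitivity Deletion.

The undirected problem is much better understood. It can be approximated within $1.387$ [13] and has a kernel with $2k$ nodes [7].

**PIVOT.** Ailon, Charikar and Newman [1] obtained a $3$-approximation for Correlation Clustering by repeatedly turning the neighborhood of a random node into a cluster. Van Zuylen and Williamson [19] showed how to select the pivots deterministically.

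Cohen-Addad, Fan, Lee and de Mesmay [10] used pivots to repair metrics. Their algorithm trusts the distances at the pivot and adjusts all other distances to them. One distance may be adjusted many times, and the approximation factor is $O(\log n)$. Fan [11] recently obtained a constant factor for metric repair by a different method. Both results are stated for symmetric distances.

**Hard constraints.** Van Zuylen and Williamson [19] also handled pairs that must, or must not, share a cluster. They round an LP solution to an auxiliary graph on which pivoting cannot break a constraint. Fischer, Kipouridis, Klausen and Thorup [12] built such a graph combinatorially and selected the pivots through a covering LP, obtaining a $16$-approximation in time $\widetilde O(n^3)$. They also introduced node weights. Later improvements for the undirected constrained problem appear in [20, 3, 8].

### 1.2 Our Contribution

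Our main result is a constant-factor approximation. It holds for *Constrained Transitivity Editing*, where some arcs are required and others are forbidden.

**Theorem 1 (Constrained Transitivity Editing).** *Constrained Transitivity Editing has a deterministic polynomial-time $32/11$-approximation. The same factor holds if the output must be a partial order, and if nodes have positive weights and editing $uv$ costs $\omega_u\omega_v$. For Transitivity Deletion the factor is $2$.*

This algorithm solves an LP with $\Theta(n^3)$ constraints. Larger constants can be achieved without a general LP solver.

**Theorem 2 (Combinatorial Algorithms).** *For every constant $\varepsilon>0$, Transitivity Editing has*

- *a deterministic $(5+\varepsilon)$-approximation in time $\widetilde O(n^3)$;*
- *a randomized expected $5$-approximation in time $O(n^3)$.*

*With hard constraints, the same running times give factors $17+\varepsilon$ and $17$.*

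The same pivot step resolves the kernel question.

**Theorem 3 (Linear Kernel).** *Given an instance $(G,k)$ of Transitivity Editing or Transitivity Deletion, one can in polynomial time either reject it correctly or compute an equivalent instance $(G',k')$ with $k'\le k$ and at most $4k'$ nodes.*

Finally, we show that these problems are APX-hard and hence APX-complete. We also show that the analysis of random pivots is tight, and that pivoting on the unmodified input cannot give Theorem 1.

**Theorem 4 (Lower Bounds).**

1. *Transitivity Editing and Transitivity Deletion are APX-hard.*
2. *PIVOT with uniformly random pivots has no expected approximation factor below $5$.*
3. *No PIVOT algorithm applied to the input graph itself has an approximation factor below $3$.*

### 1.3 Overview of Our Techniques

**Directed PIVOT.** A *bad triplet* is a path $a\to b\to c$ whose shortcut $a\to c$ is missing. To pivot on $p$, we trust every pair at $p$ and repair each bad triplet through $p$ by flipping the pair opposite to $p$. This is the analogue of the repair step in [10] for asymmetric $0/1$ distances.

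Unlike an undirected pivot, this step does not split the graph into independent parts, so one might expect repairs to cascade. They do not: a pair whose status is dictated by the pivot never lies in a bad triplet again. All our algorithms rest on this fact.

**Transforming the graph.** It follows that a pair lying in no bad triplet is never flipped. As in [19, 12], we therefore first move to a graph in which no constrained pair lies in a bad triplet. After that, any order of pivots gives a feasible solution, and a charging argument picks a cheap order.

Directions cause one difficulty in the charging. A pivot can delete an arc because of two different bad triplets, while the arc's charge can be spent only once. This is why Theorem 2 has the factor $5$ and not $3$. For Theorem 1 we threshold an LP solution so that every surviving arc has negative surplus, which makes the double counting harmless. The threshold $1/3$ gives factor $3$, and averaging over thresholds gives $32/11$.

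**Kernel.** We combine the pivot step with the conflict packing technique of Paul, Perez and Thomassé [18] and a crown argument [9]. A large instance contains a set of nodes on which pivoting is optimal. Afterwards these nodes lie in no bad triplet and can be removed, as in [21].

### 1.4 Open Problems

1. What is the best possible approximation factor? Our bounds leave a gap between APX-hardness and $32/11$.
2. Can a factor close to $3$ be achieved in time $\widetilde O(n^3)$?
3. Is there a kernel with $2k$ nodes, as in the undirected case?

## 2 Preliminaries

We identify a digraph on $V$ with its arc set, and write $n=|V|$. By convention every digraph contains all loops, and loops are never edited. A *pair* is an ordered pair of distinct nodes, written $uv$. To *flip* a pair is to insert it if it is absent and to delete it if it is present. We write $\overline X=V\setminus X$ and $A\circ B=\{ac : ab\in A,\ bc\in B\text{ for some }b\}$.

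A *bad triplet* of $H$ is an ordered triple $(a,b,c)$ of distinct nodes with $ab,bc\in H$ and $ac\notin H$. Its *pairs* are $ab$, $bc$ and $ac$. A digraph is transitive exactly when it has no bad triplet. A transitive digraph is a *partial order* if it is also antisymmetric, that is, it has no cycle of length two.

**Definition 5 (Transitivity Editing).** Given a digraph $E$, find a transitive digraph $R$ on the same nodes minimizing $|E\triangle R|$. Transitivity Deletion also requires $R\subseteq E$.

**Definition 6 (Constrained Transitivity Editing).** Given a digraph $E$, a set $F$ of *required* pairs and a set $Q$ of *forbidden* pairs, find a transitive $R$ with $F\subseteq R$ and $Q\cap R=\emptyset$ minimizing $|E\triangle R|$, or report that none exists.

With node weights, flipping $e=uv$ costs $\omega_e=\omega_u\omega_v$. Outside Lemma 11 and Section 4 all weights are $1$. The optimal cost is denoted by $\mathrm{OPT}$.

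We use the following result in the form stated in [12].

**Theorem 7 (Covering LPs [15, 14]).** *An LP $\min\{c^\top y : Ay\ge b,\ y\ge0\}$ with nonnegative data and $N$ nonzero entries in $A$ can be $(1+\varepsilon)$-approximated by a deterministic combinatorial algorithm in time $\widetilde O(N\varepsilon^{-3})$.*

## 3 PIVOT Algorithms for Directed Graphs

### 3.1 The Pivot Step

Fix a digraph $H$ and a node $p$. Let $I=\{u: up\in H\}$ and $O=\{v: pv\in H\}$. Both sets contain $p$. Define

$$Z_p^+=I\times O,\qquad Z_p^-=(O\times\overline O)\cup(\overline I\times I),\qquad Z_p=Z_p^+\cup Z_p^-.$$

A transitive digraph that agrees with $H$ at $p$ must contain $Z_p^+$ and avoid $Z_p^-$. The two sets are disjoint, and $Z_p^-$ contains no loop.

> **Algorithm 1: PIVOT$(H)$.** While some node has not been used:
> 1. Select an unused node $p$, and compute $Z_p^+$ and $Z_p^-$ in the current graph.
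> 2. Set $H\leftarrow (H\cup Z_p^+)\setminus Z_p^-$.
>
> Return $H$.

A *PIVOT algorithm* is Algorithm 1 together with a rule for selecting $p$. On symmetric graphs it produces the clustering of [1] for the same order of pivots.

Let $\mathrm{Flip}(p)$ be the set of pairs that pivoting on $p$ would flip in the current graph. The definitions give two facts.

- Every pair with endpoint $p$ lies in $Z_p$ and is not flipped.
- For $u,v\ne p$, the pair $uv$ is in $\mathrm{Flip}(p)$ exactly when it is a pair of a bad triplet on $\{u,v,p\}$. For a non-arc, that triplet must be $(u,p,v)$. For an arc, it is $(p,u,v)$ or $(u,v,p)$, and both may be bad.

**Lemma 8 (Settled Pairs).** *Let $R$ be any digraph that contains $Z_p^+$ and avoids $Z_p^-$. Then no bad triplet of $R$ has a pair in $Z_p$.*

*Proof.* In $R$, no arc leaves $O$ and no arc enters $I$. Suppose $(a,b,c)$ is bad in $R$.

If $ab\in Z_p$, then $ab\in I\times O$, because $ab$ is present. The arc $bc$ forces $c\in O$. Hence $ac\in I\times O\subseteq R$, a contradiction.

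If $bc\in Z_p$, then $bc\in I\times O$. The arc $ab$ forces $a\in I$, and again $ac\in R$.

If $ac\in Z_p$, then $ac\in Z_p^-$, because $ac$ is absent. So the path $a\to b\to c$ leaves $O$ or enters $I$, which is impossible. ∎

**Lemma 9 (Properties of PIVOT).** *In every execution of PIVOT$(H)$:*

1. *No step creates a bad triplet, and a used node lies in no bad triplet.*
2. *Each pair is flipped at most once, and only if it is a pair of a bad triplet of the initial graph.*
3. *The output is transitive. If $H$ is antisymmetric, the output is a partial order.*

*Proof.* By Lemma 8, a triplet that is bad after pivoting on $p$ has no pair in $Z_p$. Hence it does not contain $p$. None of its pairs was just flipped, so it was bad before the step. This proves (1).

A pair is flipped only if it lies in a current bad triplet, and by (1) that triplet was bad initially. A flipped pair lies in $Z_p$, so it is in no bad triplet after this step or any later one. This proves (2).

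Eventually all nodes are used, so the output is transitive. If the current graph is antisymmetric, then $I\cap O=\{p\}$. An inserted arc $uv$ has $u\in I\setminus\{p\}$ and $v\in O$. Thus $vu\in O\times\overline O$ is absent after the step, and antisymmetry is preserved. ∎

Call $H$ *safe* if $F\subseteq H$, $Q\cap H=\emptyset$, and no bad triplet of $H$ has a pair in $F\cup Q$. Lemma 9 immediately gives the following.

**Corollary 10.** *On a safe graph, every PIVOT algorithm satisfies all hard constraints.*

### 3.2 Selecting the Pivots

We adapt the selection rule of [19], with node weights as in [12]. Let $s$ assign a real *surplus* to every pair. Call $s$ *balanced for $H$* if the following holds for every set $\mathcal S$ of bad triplets of $H$ on the same three nodes:

$$\sum_{e\in D(\mathcal S)} s(e)\ge 0 .$$

Here $D(\mathcal S)$ is the set of pairs of the triplets in $\mathcal S$, so each pair is counted once.

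**Lemma 11 (Charging).** *Given $H$ and a balanced $s$, there is a deterministic PIVOT algorithm, using $O(n^3)$ operations, whose output $R$ satisfies*

$$\sum_{e\in H\triangle R}\omega_e\, s(e)\ge0 .$$

*For unit weights, uniformly random pivots satisfy this inequality in expectation.*

*Proof.* In the current graph, let $g(p)=\sum_{e\in\mathrm{Flip}(p)}\omega_e s(e)$. Let $\mathcal S_{abc}$ be the set of current bad triplets on $\{a,b,c\}$. By Lemma 9 they are all bad in $H$. Each pair within $\{a,b,c\}$ is opposite to exactly one of the three nodes, so

$$\sum_{p\in V}\omega_p\, g(p)=\sum_{\{a,b,c\}}\omega_a\omega_b\omega_c\sum_{e\in D(\mathcal S_{abc})}s(e)\ \ge\ 0 .$$

Used nodes have $g(p)=0$. Hence some unused node has $g(p)\ge0$, and we select it. For unit weights, the average of $g$ over the unused nodes is also nonnegative.

Each pair is flipped at most once, so the values $g(p)$ of the selected pivots add up to the sum in the statement. The running time is analyzed in Appendix A. ∎

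## 4 Approximating Constrained Transitivity Editing

We use the natural relaxation, in which $x_{uv}=0$ stands for an arc and $x_{uv}=1$ for a non-arc:

$$
\begin{aligned}
\text{minimize}\quad & \sum_{e\in E}\omega_e x_e+\sum_{e\notin E}\omega_e(1-x_e)\\
\text{subject to}\quad & x_{ac}\le x_{ab}+x_{bc} && \text{for distinct } a,b,c,\\
& x_e=0\ \ (e\in F),\qquad x_e=1\ \ (e\in Q),\\
& 0\le x_e\le 1 && \text{for all pairs } e.
\end{aligned}
$$

If a partial order is required, we add $x_{uv}+x_{vu}\ge1$ for all pairs $uv$. Every feasible output gives an LP solution of the same cost. We report infeasibility if the LP is infeasible. Otherwise, let $x$ be an optimal solution.

For $0<t\le\frac12$, let $H_t$ consist of the loops and the pairs with $x_e<t$. For $z\in[0,1]$, define the budgets

$$
\beta^+_t(z)=\min\{z/t,\,1\},\qquad
\beta^-_t(z)=\begin{cases}1 & z<t,\\ 3-z/t & t\le z<2t,\\ 0 & z\ge 2t,\end{cases}
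$$

and put

$$B(t)=\sum_{e\in E}\omega_e\beta_t^+(x_e)+\sum_{e\notin E}\omega_e\beta_t^-(x_e).$$

**Lemma 12 (Rounding).** *For every rational $t\in(0,\frac12]$, a feasible solution of cost at most $B(t)$ can be computed in polynomial time.*

*Proof.* We run a PIVOT algorithm on $H_t$.

*Feasibility.* In a bad triplet $(a,b,c)$ of $H_t$ we have

$$x_{ab},\,x_{bc}<t\le x_{ac}\le x_{ab}+x_{bc}<2t .$$

This forces $x_{ab},x_{bc}>0$. So every pair of a bad triplet has value strictly between $0$ and $2t\le1$, and is neither required nor forbidden. Also $F\subseteq H_t$ and $Q\cap H_t=\emptyset$. Thus $H_t$ is safe, and Corollary 10 applies. In the partial-order version $H_t$ is antisymmetric, since $t\le\frac12$, and Lemma 9 applies.

*Surplus.* Define

$$s(e)=\begin{cases}x_e/t-1 & e\in H_t,\\ 2-x_e/t & e\notin H_t.\end{cases}$$

The three pairs of a bad triplet $(a,b,c)$ have total surplus $(x_{ab}+x_{bc}-x_{ac})/t\ge0$. Sum this inequality over a set $\mathcal S$ of bad triplets on the same three nodes. A pair that is counted more than once is an arc of $H_t$ and therefore has negative surplus. Counting it only once increases the sum, so $s$ is balanced.

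*Cost.* Let $R$ be the output of Lemma 11, and set

$$\gamma(e)=\mathbf 1[e\in E\triangle R]+s(e)\cdot\mathbf 1[e\in H_t\triangle R].$$

By Lemma 11, the cost of $R$ is at most $\sum_e\omega_e\gamma(e)$. Pairs with $x_e\ge 2t$ are in no bad triplet, so PIVOT never flips them. The possible values of $\gamma(e)$ are as follows.

| | $x_e<t$ | $t\le x_e<2t$ | $x_e\ge2t$ |
|---|---|---|---|
| $e\in E$, not flipped | $0$ | $1$ | $1$ |
| $e\in E$, flipped | $x_e/t$ | $2-x_e/t$ | impossible |
| $e\notin E$, not flipped | $1$ | $0$ | $0$ |
| $e\notin E$, flipped | $x_e/t-1$ | $3-x_e/t$ | impossible |

The first two rows are bounded by $\beta_t^+(x_e)$, and the last two by $\beta^-_t(x_e)$. ∎

For $t=\frac13$ we have $\beta_t^+(z)\le3z$ and $\beta_t^-(z)\le3(1-z)$, which already gives a $3$-approximation. A random threshold does better.

**Lemma 13 (Choice of Threshold).** *Draw $t$ from $[\frac3{16},\frac12]$ with density $\kappa t$, where $\kappa=\frac{512}{55}$. For every $z\in[0,1]$,*

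$$\mathbb E\,\beta_t^+(z)\le\tfrac{32}{11}z\qquad\text{and}\qquad\mathbb E\,\beta^-_t(z)\le\tfrac{32}{11}(1-z).$$

*Proof.* This is a probability density, because $\int_{3/16}^{1/2}t\,dt=\frac{55}{512}$. Moreover $\mathbb E[1/t]=\frac5{16}\kappa=\frac{32}{11}$, which gives the first bound.

For the second bound, it suffices to show that $J(z)=\int_0^{1/2}t\,\beta_t^-(z)\,dt$ is at most $\frac5{16}(1-z)$. If $z\ge\frac12$, then

$$J(z)=\int_{z/2}^{1/2}(3t-z)\,dt=\frac{(1-z)(3-z)}8\le\frac5{16}(1-z).$$

If $z\le\frac12$, then

$$J(z)=\int_{z/2}^{z}(3t-z)\,dt+\int_z^{1/2}t\,dt=\frac{1+z^2}8=\frac5{16}(1-z)-\frac{(1-2z)(3+z)}{16}\le\frac5{16}(1-z).\qquad∎$$

*Proof of Theorem 1.* By Lemma 13, $\mathbb E\,B(t)\le\frac{32}{11}\mathrm{OPT}$. It remains to find a good threshold deterministically.

Split $[\frac3{16},\frac12]$ at all values $x_e$ and $x_e/2$. On each of the resulting $O(n^2)$ open intervals $(\tau,\tau')$, the function $B$ is affine in $1/t$. Conditioned on this interval, $1/t$ has expectation $2/(\tau+\tau')$. So the conditional expectation of $B$ equals its value at the midpoint. Some midpoint therefore satisfies $B(t)\le\frac{32}{11}\mathrm{OPT}$. We evaluate $B$ at all midpoints and apply Lemma 12 to the best one.

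For Transitivity Deletion, forbid every non-arc of $E$ and take $t=\frac12$. Non-arcs have $x_e=1$ and budget $0$. Arcs have budget at most $2x_e$. Hence $B(\frac12)\le2\,\mathrm{OPT}$. ∎

## 5 Combinatorial Algorithms

### 5.1 The Charging LP

Following [12], consider the covering LP of a digraph $H$:

$$\min\Big\{\sum_e y_e\ :\ y\ge0,\quad y_{ab}+y_{bc}+y_{ac}\ge1\text{ for every bad triplet }(a,b,c)\text{ of }H\Big\}.$$

A transitive digraph differs from $H$ on some pair of each bad triplet. So the LP value is at most $|H\triangle R^*|$ for every transitive $R^*$.

**Lemma 14.** *If $y$ is feasible, then $s(e)=5y_e-1$ is balanced for $H$.*

*Proof.* Let $\mathcal S$ be a nonempty set of bad triplets on three nodes, and put $D=D(\mathcal S)$. We need $5\sum_{e\in D}y_e\ge|D|$. The sum $\sum_{e\in D}y_e$ is at least $1$, which suffices if $|D|\le5$.

Otherwise $|D|=6$. If $|\mathcal S|=2$, the two triplets share no pair, and the sum is at least $2$. If $|\mathcal S|\ge3$, the sum is at least $\frac32$, because each pair lies in at most two of the triplets. ∎

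With this surplus, Lemma 11 gives

$$|H\triangle R|\le5\sum_{e\in H\triangle R}y_e\le5\sum_e y_e. \tag{1}$$

### 5.2 Enforcing Hard Constraints

We now construct a safe graph close to $E$. Let $P$ be the reflexive transitive closure of $F$. If $P$ meets $Q$, the instance is infeasible. Otherwise $P$ itself is feasible, and we define

$$N=\{ac:\ a'a\in P\text{ and }cc'\in P\text{ for some }a'c'\in Q\}.$$

Every feasible solution contains $P$ and avoids $N$. In particular, $P\cap N=\emptyset$. Also $Q\subseteq N$, and transitivity of $P$ gives

$$a'c'\in N,\quad a'a\in P,\quad cc'\in P\quad\Longrightarrow\quad ac\in N. \tag{2}$$

Call a pair *free* if it lies outside $P\cup N$. Two free pairs form a *conflict* in either of the following cases:

- **Type 1:** $ab\in E$ and $a'b'\notin E$, where $a'a,\,bb'\in P$.
- **Type 2:** $ab\in E$ and $cd\in E$, where $bc\in P$ and $ad\in N$.

Every feasible solution flips at least one pair of each conflict. The two pairs of a type 2 conflict are distinct, since otherwise $ab=ad\in N$ would not be free.

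> **Algorithm 2: TRANSFORM$(E,F,Q)$.**
> 1. Compute $P$ and $N$, and stop if the instance is infeasible.
> 2. Find a maximal family $\mathcal M$ of disjoint conflicts. Let $X$ be the set of their pairs.
> 3. Let $K$ be the set of free arcs of $E$ outside $X$.
> 4. Return $H=P\cup(P\circ K\circ P)$.

**Lemma 15.** *On a feasible instance, TRANSFORM runs in time $O(n^3)$ and returns a safe graph $H$ with $|E\triangle H|\le2\,\mathrm{OPT}$.*

*Proof.* *Safety.* We have $F\subseteq P\subseteq H$, and both $P\circ H$ and $H\circ P$ are contained in $H$. So no required pair is an arc of a bad triplet. Next,

$$H\circ H\subseteq P\ \cup\ (P\circ K\circ P)\ \cup\ (P\circ K\circ P\circ K\circ P).$$

The first set avoids $N$. If the second met $N$, then (2) would put an arc of $K$ in $N$. If the third met $N$, then (2) would give a type 2 conflict within $K$, contradicting the maximality of $\mathcal M$. Thus $H\circ H$, which contains $H$, avoids $N\supseteq Q$. So no forbidden pair is an arc of $H$ or the missing pair of a bad triplet, and $H$ is safe.

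*Cost.* Let $f=|P\setminus E|+|N\cap E|$. Every feasible solution pays for these $f$ pairs and for one pair of each conflict in $\mathcal M$. Hence $\mathrm{OPT}\ge f+|\mathcal M|$.

On $P\cup N$, the graph $H$ differs from $E$ in exactly $f$ pairs. A free arc of $E$ that is missing from $H$ is not in $K$, so it lies in $X$. A free non-arc of $E$ that is present in $H$ forms a type 1 conflict with an arc of $K$. By maximality it also lies in $X$. Therefore $|E\triangle H|\le f+2|\mathcal M|\le2\,\mathrm{OPT}$.

The running time is analyzed in Appendix A. ∎

*Proof of Theorem 2.* The charging LP has $O(n^3)$ nonzero entries. We solve it approximately by Theorem 7 and apply (1) with $H=E$. This gives a deterministic $(5+\varepsilon)$-approximation in time $\widetilde O(n^3)$.

For random pivots, (1) holds in expectation with an optimal $y$, which the algorithm need not compute. Each of the $n$ steps takes $O(n^2)$ time.

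With hard constraints, we run either algorithm on $H=\mathrm{TRANSFORM}(E,F,Q)$. Its output $R$ is feasible by Corollary 10. Let $\alpha$ be the factor of the PIVOT algorithm, and let $R^*$ be an optimal constrained solution. As in [12], the triangle inequality gives

$$|E\triangle R|\le|E\triangle H|+\alpha|H\triangle R^*|\le(1+\alpha)|E\triangle H|+\alpha\,\mathrm{OPT}\le(2+3\alpha)\,\mathrm{OPT}.$$

In the randomized case this holds in expectation. Take $\alpha=5+\varepsilon/3$ or $\alpha=5$. ∎

## 6 A Linear Kernel

We treat both problems together. In Transitivity Editing every pair is *editable*. In Transitivity Deletion only the arcs are editable. The sets $\mathrm{Flip}(w)$ and $Z_w$ below refer to the input graph $E$.

A *crown* is a nonempty node set $W$ such that $S=\bigcup_{w\in W}\mathrm{Flip}(w)$ has these properties:

- every pair in $S$ is editable and has no endpoint in $W$;
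- there is an injection $\mu:S\to W$ with $e\in\mathrm{Flip}(\mu(e))$ for all $e\in S$.

For $e\in S$, fix a bad triplet $T_e$ that consists of $e$ and two pairs at $\mu(e)$. No two of these triplets share a pair.

**Lemma 16 (Crown Rule).** *Let $W$ be a crown, and let $E'=E\triangle S$. Then*

$$\mathrm{OPT}(E)=|S|+\mathrm{OPT}(E'-W),$$

*where $E'-W$ is the graph obtained by removing the nodes of $W$.*

*Proof.* Pivot on the nodes of $W$ in any order. By Lemma 9, only pairs of $S$ are flipped, each at most once. Every triplet $T_e$ is destroyed, and its two pairs at $\mu(e)$ are not in $S$. So every $e\in S$ is flipped, and the resulting graph is $E'$.

The nodes of $W$ lie in no bad triplet of $E'$, and their neighborhoods have not changed. Hence $E'$ contains $Z_w^+$ and avoids $Z_w^-$ for every $w\in W$. Put $Z=\bigcup_{w\in W}Z_w$. It contains $S$ and every pair with an endpoint in $W$.

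For a transitive $R$ on $V\setminus W$, let $\widehat R$ be the digraph on $V$ that agrees with $E'$ on $Z$ and with $R$ elsewhere. By Lemma 8, no bad triplet of $\widehat R$ has a pair in $Z$. Any other bad triplet would be bad in $R$. So $\widehat R$ is transitive. It differs from $E'$ only on pairs outside $Z$ where $R$ does.

Taking $R$ optimal for $E'-W$ gives $\mathrm{OPT}(E)\le|S|+\mathrm{OPT}(E'-W)$.

Conversely, let $R^*$ be optimal for $E$. All pairs of the triplets $T_e$ lie in $Z$, so $R^*$ makes at least $|S|$ edits within $Z$. Take $R=R^*-W$. Since $E$ and $E'$ agree outside $Z$, the graph $\widehat R-W$ is a solution for $E'-W$ of cost at most $\mathrm{OPT}(E)-|S|$.

In the deletion version $S\subseteq E$, and neither construction inserts an arc. ∎

*Proof of Theorem 3.* Suppose $n>4k$. Compute a maximal family $\mathcal P$ of bad triplets, no two of which share an editable pair. If $|\mathcal P|>k$, reject. Otherwise the set $U$ of nodes in no triplet of $\mathcal P$ has size at least $n-3k>k$.

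Let $w\in U$. By maximality, every bad triplet containing $w$ shares an editable pair with a triplet of $\mathcal P$. This pair cannot have endpoint $w$, so it is the pair opposite to $w$. Thus every pair in $\mathrm{Flip}(w)$ is editable and has no endpoint in $U$.

Form a bipartite graph joining each $w\in U$ to the pairs in $\mathrm{Flip}(w)$, and compute a maximum matching. Its edges give bad triplets that share no pair, so we reject if it has more than $k$ edges.

Otherwise some $w_0\in U$ is unmatched. Let $W$ be the set of nodes of $U$ reachable from $w_0$ by alternating paths, including $w_0$. There is no augmenting path, so every pair adjacent to $W$ is matched, and its partner lies in $W$. Hence $W$ is a crown with $|S|\le k$.

By Lemma 16 we may replace $(E,k)$ by $(E'-W,\,k-|S|)$. Each round takes polynomial time and removes at least one node. We repeat until the instance is rejected or has at most four times as many nodes as its parameter. ∎

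## 7 Lower Bounds

*Proof of Theorem 4.* **Part 1.** Max-Cut is APX-hard on cubic graphs [2]. Let $\Gamma$ be a cubic graph with $m$ vertices and maximum cut size $C\ge 3m/4$. Replace every edge by two opposite arcs. Give each vertex four new *private* in-neighbors and four new private out-neighbors. We show that $\mathrm{OPT}=7m-C$ for both problems.

Given a cut $(L,\overline L)$ of size $C$, keep the arcs of $\Gamma$ from $L$ to $\overline L$, the private out-arcs of $L$, and the private in-arcs of $\overline L$. Delete everything else. No path of length two remains, and the cost is $4m+3m-C$.

Conversely, take any transitive $R$, and call a non-loop input arc *kept* if it lies in $R$. Call a vertex of $\Gamma$ *mixed* if it has both a kept in-arc and a kept out-arc. Attribute an edited pair to $v$ if one endpoint is private to $v$ and the other is private to $v$ or is a vertex of $\Gamma$. No edit is attributed twice.

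A vertex that is not mixed loses all its private in-arcs or all its private out-arcs, so it receives at least four edits. Now let $v$ be mixed, with kept arcs $av$ and $vb$.

- For each private in-neighbor $z$, either $zv$ is deleted or $zb$ is inserted.
- For each private out-neighbor $z'$, either $vz'$ is deleted or $az'$ is inserted.

Only the pair $ab$ can occur in both lists, so $v$ receives at least seven edits.

Let $h$ be the number of mixed vertices, and let $L$ be the set of vertices of $\Gamma$ with no kept in-arc. A kept arc within $\Gamma$ either goes from $L$ to $\overline L$ or starts at a mixed vertex. So at most $\mathrm{cut}(L)+3h$ of these $3m$ arcs are kept, and

$$|E\triangle R|\ge(4m+3h)+\big(3m-\mathrm{cut}(L)-3h\big)=7m-\mathrm{cut}(L).$$

This proves $\mathrm{OPT}=7m-C$. Since $\mathrm{OPT}\le\frac{28}3C$, a $(1+\delta)$-approximate solution yields a cut of size at least $(1-\frac{28}{3}\delta)C$.

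**Part 2.** On $\{1,\dots,n\}$ with $n\ge 3$, take all arcs $(i,j)$ with $i<j$, together with $(n,1)$. Deleting $(n,1)$ is optimal, so $\mathrm{OPT}=1$. The bad triplets are $(n,1,j)$ and $(j,n,1)$ for $1<j<n$. A first pivot other than $1$ and $n$ flips one pair. A first pivot at $1$ or $n$ flips $2(n-2)$ pairs. The expected cost is therefore at least $5(n-2)/n$.

**Part 3.** We use the example of [12], viewed as a symmetric digraph: the complete graph on $2m$ nodes minus a perfect matching. Inserting all missing arcs costs $2m$. Any first pivot inserts $2(m-1)$ arcs and deletes $2(2m-2)$ arcs. By Lemma 9 these flips are never undone, so the ratio is at least $3-3/m$. ∎

## A Running Times

**Selecting pivots (Lemma 11).** For each set of three nodes, store its contributions to the values $g(p)$ of those nodes. The contributions depend only on the six pairs within the set, so initialization takes $O(n^3)$ operations. A step takes $O(n)$ operations to select the pivot and $O(n^2)$ to apply it.

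After each step, we recompute the contributions of the sets that contain a flipped pair. Each pair lies in $n-2$ sets and is flipped at most once. All updates together therefore take $O(n^3)$ operations.

**TRANSFORM (Lemma 15).** The relations $P$, $N$ and $H$ are obtained from one transitive closure and a constant number of Boolean matrix products, in time $O(n^3)$. To find $\mathcal M$, we group the conflicts as follows, using free pairs only.

- For fixed $(a',b)$, the type 1 conflicts are all combinations of a pair from $\{ab\in E: a'a\in P\}$ with a pair from $\{a'b'\notin E: bb'\in P\}$.
- For fixed $(a,c)$, the type 2 conflicts are all combinations of a pair from $\{ab\in E: bc\in P\}$ with a pair from $\{cd\in E: ad\in N\}$.

There are $2n^2$ groups, each with two disjoint sides of size at most $n$. In each group, we match pairs not yet in $X$ across the two sides until one side has none left. This takes $O(n)$ time per group. Afterwards every conflict has a pair in $X$, so $\mathcal M$ is maximal.
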